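\documentclass[11pt]{article}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{eucal}

\title{Rieffel Induction by Reproducing Kernels and the Equivalence
       Theorem for $^*$-Algebras over Ordered Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\axiom}[1]{\textbf{#1}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathsf R}
\newcommand{\C}{\mathsf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathfrak X}
\newcommand{\Xc}{\overline{\mathfrak X}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\Rf}{\mathfrak R}
\newcommand{\SP}[1]{\langle #1 \rangle}
\newcommand{\SPA}[1]{\langle #1 \rangle_{\scriptscriptstyle\A}}
\newcommand{\SPB}[1]{\langle #1 \rangle_{\scriptscriptstyle\B}}
\newcommand{\ASP}[1]{{}_{\scriptscriptstyle\A}\langle #1 \rangle}
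\newcommand{\BSP}[1]{{}_{\scriptscriptstyle\B}\langle #1 \rangle}
\newcommand{\rep}{{}^*\textrm{-}\mathsf{rep}}
\newcommand{\Rep}{{}^*\textrm{-}\mathsf{Rep}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{proof}{\par\noindent{\sc Proof:}}
                      {\hspace*{\fill}$\square$\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
In this note we give a short proof of a theorem of Bursztyn and
Waldmann: an equivalence bimodule between two $^*$-algebras over
$\C = \R(\mathrm i)$, where $\R$ is an ordered ring, induces an
equivalence of their categories of strongly non-degenerate
$^*$-representations. We realize the induced representation on a space
of vector-valued functions on the bimodule, where algebra elements and
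intertwiners act by composition. The isomorphism from a representation
to the twice induced one is then given by a pointwise formula, and its
unitarity is the reproducing property used twice. Tensor products and
quotients are needed only to recognize the result as Rieffel induction.
The original assumption that the bimodule be non-degenerate turns out to
be unnecessary.
\end{abstract}

\tableofcontents

%
%

\section{Introduction and motivation}
\label{IntroSec}

This note is concerned with the representation theory of $^*$-algebras
which carry a notion of positivity but no norm. Typical examples are the
star product algebras of deformation quantization. Their scalars are
$\mathbb C[[\lambda]]$, and positivity comes from the ordering of
$\mathbb R[[\lambda]]$. The natural setting for them is that of
$^*$-algebras over $\C = \R(\mathrm i)$, with $\R$ an arbitrary ordered
ring, acting on pre-Hilbert spaces over $\C$.

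For $C^*$-algebras, Rieffel \cite{Rie74} showed how a bimodule with an
algebra-valued inner product transports representations from one algebra
to another, and that an imprimitivity bimodule does so reversibly, see
also \cite[Sect.~3.3]{RW98}. Ara \cite{Ara99} developed Morita theory
for rings with involution. Bursztyn and Waldmann \cite{BW01} carried
Rieffel's theory over to ordered rings. Their main theorem
\cite[Thm.~5.10]{BW01} says that for a non-degenerate
$(\B$-$\A)$-equivalence bimodule $\X$ the induction functors $\Rf_\X$
and $\Rf_{\Xc}$ are mutually inverse equivalences between the categories
$\Rep(\A)$ and $\Rep(\B)$ of strongly non-degenerate
$^*$-representations.

The proofs known to us all start from the balanced tensor product
$\X \otimes_\A \HH$ divided by its null vectors. In \cite{BW01} one
first studies adjoints on spaces with a degenerate inner product and
shows that the action of $\B$ and the intertwiners survive the quotient.
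One then defines a comparison map on the twice induced space, which is
built from two balanced tensor products and two quotients, and computes
its effect on inner products. The later and more general treatments
\cite{BW05,JW06} organize this work into a calculus of internal tensor
products. There the theorem follows from associativity, the unit
isomorphisms, and the identification of the internal tensor products of
$\X$ and $\Xc$ with $\A$ and $\B$.

We shall replace the class of $x \otimes \psi$ by the function
$k_x\psi \colon y \mapsto \SPA{y,x}\psi$ from $\X$ to $\HH$. There are
then no null vectors, and every operator we need is defined pointwise.
If $f$ is a linear combination of such functions, then
\[
    \SP{k_x\psi, f} = \SP{\psi, f(x)}
    \qquad\textrm{and}\qquad
    \BSP{y,x}\, f = k_y\bigl(f(x)\bigr).
\]
These two identities contain the theorem. The second one shows that
$\psi \mapsto (\cc y \mapsto k_y\psi)$ maps $\HH$ onto the twice induced
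space, and the first one, applied once for $\Xc$ and once for $\X$,
shows that this map is isometric.

The ingredients have a long history. Building an inner product space of
functions from a positive kernel is the Moore--Aronszajn construction
\cite{Aro50}. For kernels with values in adjointable operators it is
treated by Murphy \cite{Mur97} and by Ay and Gheondea \cite{AG15}, who
obtain $^*$-representations from invariant kernels; see also
\cite{KSS26}. Our Lemma~\ref{SpaceLem} and the action in
Lemma~\ref{FunctorLem} are this construction, carried out over an
ordered ring. In ring theory, the passage from tensor products to modules
of homomorphisms is familiar from the study of Morita contexts
\cite{NW88,GS91}. The second identity above is one of the relations
defining a representation of an imprimitivity bimodule \cite{ER95}. What
we add is the observation that, if the function model is used for both
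inductions, these pieces fit together to a proof of the equivalence
theorem in a few lines. We have not seen this argument elsewhere.

\medskip

Section~\ref{RingSec} fixes the terminology. In Section~\ref{IndSec} we
construct the induction functor on functions and identify it with
$\Rf_\X$ in Proposition~\ref{TensorProp}, which reproves
\cite[Thm.~3.5]{BW01}. In Section~\ref{EquivSec} we prove the
equivalence theorem, Theorem~\ref{MainTheo}, for all equivalence
bimodules, degenerate or not. Section~\ref{ConclSec} contains some final
remarks. Sections~\ref{RingSec}--\ref{EquivSec} use no result from the
literature.

\smallskip

\begin{small}
Notation: Algebras need not have a unit or an approximate identity.
Spans are taken over $\C$, all module actions are $\C$-bilinear, and
they are written by juxtaposition. The labels of the axioms and the
numbers of statements in \cite{BW01} are those of the preprint of
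December 1999.
\end{small}

%
%

\section{Pre-Hilbert spaces and $^*$-representations}
\label{RingSec}

Let $\R$ be an \emph{ordered ring}, that is, a commutative ring with
$1 \ne 0$ and a translation invariant total order for which products of
positive elements are positive. Put $\C = \R(\mathrm i)$ with
$\mathrm i^2 = -1$ and the usual conjugation, so that $\cc z z > 0$ for
$z \ne 0$.

A \emph{semi-definite Hermitian product} on a $\C$-module is a
$\C$-valued form which is linear in the second argument and satisfies
$\SP{f,g} = \cc{\SP{g,f}}$ and $\SP{f,f} \ge 0$. The module is a
\emph{pre-Hilbert space} if moreover $\SP{f,f} = 0$ only for $f = 0$.
We need the following special case of the Cauchy--Schwarz inequality,
which can be proved without dividing.

\begin{lemma}
\label{NullLem}
For a semi-definite Hermitian product, $\SP{f,f} = 0$ implies
$\SP{g,f} = 0$ for all $g$.
\end{lemma}
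\begin{proof}
Put $c = \SP{g,f}$, $s = \SP{g,g}$ and $v = (s+1)f - cg$. Then
$0 \le \SP{v,v} = -(s+2)\,\cc c c$, whence $c = 0$.
\end{proof}

A linear map between pre-Hilbert spaces is \emph{isometric} if it
preserves the products, and it is then injective. It is \emph{unitary}
if it is also onto, and in this case its inverse is its adjoint.

A \emph{$^*$-algebra} $\A$ is an associative $\C$-algebra with an
antilinear involution satisfying $(aa')^* = a'^*a^*$. A
\emph{$^*$-representation} of $\A$ is a pre-Hilbert space $\HH$ with a
left $\A$-action such that $\SP{\phi, a\psi} = \SP{a^*\phi, \psi}$. It
is \emph{strongly non-degenerate} if the vectors $a\psi$ span $\HH$. An
\emph{intertwiner} is a linear map commuting with the actions. We write
$\rep(\A)$ for the category of $^*$-representations and $\Rep(\A)$ for
the full subcategory of strongly non-degenerate ones. As in \cite{BW01},
the morphisms may be taken to be the isometric, the adjointable, or the
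unitary intertwiners. Everything below holds for each of the three
choices.

%
%

\section{Bimodules and induction on spaces of functions}
\label{IndSec}

Let $\A$ and $\B$ be $^*$-algebras, and let $\X$ be a
$(\B$-$\A)$-bimodule with a map
$\SPA{\cdot,\cdot} \colon \X \times \X \to \A$. The conditions
considered in \cite{BW01} are the following, where $x,y \in \X$,
$a \in \A$ and $b \in \B$:
\begin{description}
\item[X1)] $\SPA{x,y}$ is $\C$-linear in $y$,
\item[X2)] $\SPA{x,y}^* = \SPA{y,x}$,
\item[X3)] $\SPA{x,ya} = \SPA{x,y}\,a$,
\item[X4)] every positive linear functional of $\A$ is non-negative on
           $\SPA{x,x}$,
\item[X5)] $\SPA{x,by} = \SPA{b^*x,y}$,
\item[X6)] the elements $\SPA{x,y}$ span $\A$,
\item[P)]  $\sum_{i,j} \SP{\psi_i, \SPA{x_i,x_j}\psi_j} \ge 0$ for every
           $\HH \in \rep(\A)$ and all finite families $x_i \in \X$,
           $\psi_i \in \HH$.
\end{description}
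In this section we assume \axiom{X1}--\axiom{X3}, \axiom{X5} and
\axiom{P}. Condition \axiom{X4} will never be used.

Let $\HH \in \rep(\A)$. For $x \in \X$ and $\psi \in \HH$ we define a
function $k_x\psi \colon \X \to \HH$ by
\begin{equation}
\label{KernelDef}
    (k_x\psi)(y) := \SPA{y,x}\,\psi ,
\end{equation}
and we let $\F\HH$ be the span of these functions inside the $\C$-module
of all maps $\X \to \HH$. The function $k_x\psi$ is bilinear in
$(x,\psi)$, and by \axiom{X3}
\begin{equation}
\label{Balanced}
    k_{xa}\psi = k_x(a\psi).
\end{equation}

\begin{lemma}
\label{SpaceLem}
The module $\F\HH$ is a pre-Hilbert space with a product determined by
the reproducing property
\begin{equation}
\label{Repro}
    \SP{k_x\psi, f} = \SP{\psi, f(x)},
    \qquad f \in \F\HH .
\end{equation}
\end{lemma}
\begin{proof}
For $g = \sum_i k_{x_i}\psi_i$ and $f = \sum_j k_{y_j}\phi_j$ we have,
by \axiom{X2},
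\[
    \sum_i \SP{\psi_i, f(x_i)}
    = \sum_{i,j} \SP{\psi_i, \SPA{x_i,y_j}\phi_j}
    = \sum_j \SP{g(y_j), \phi_j}.
\]
The left side does not depend on how $f$ is written, nor the right side
on how $g$ is written. So the common value defines $\SP{g,f}$. The outer
expressions show that this form is linear in $f$ and Hermitian, and the
middle one shows that it is semi-definite, by \axiom{P}. If
$\SP{f,f} = 0$, then Lemma~\ref{NullLem} with $g = k_x(f(x))$ gives
$\SP{f(x),f(x)} = 0$ for every $x$, so $f = 0$.
\end{proof}

Elements $b \in \B$ and intertwiners $T \colon \HH \to \HH'$ act on
functions by composition:
\begin{equation}
\label{ActionDef}
    (bf)(y) := f(b^*y),
    \qquad
    (\F T)f := T \circ f .
\end{equation}
On the spanning functions, \axiom{X5} and the intertwining property give
\begin{equation}
\label{OnKernels}
    b\,(k_x\psi) = k_{bx}\psi,
    \qquad
    (\F T)(k_x\psi) = k_x(T\psi).
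\end{equation}

\begin{lemma}
\label{FunctorLem}
The formulas (\ref{ActionDef}) define a functor
$\F \colon \rep(\A) \to \rep(\B)$.
\end{lemma}
\begin{proof}
By (\ref{OnKernels}), $\F\HH$ is a left $\B$-module and $\F T$ maps
$\F\HH$ into $\F\HH'$. By (\ref{ActionDef}), $\F T$ commutes with $\B$,
and $\F$ preserves identities and composition. From (\ref{Repro}) we get
\[
    \SP{k_x\psi, bf} = \SP{\psi, f(b^*x)} = \SP{b^*(k_x\psi), f},
    \qquad
    \SP{k_x\phi, (\F T)f} = \SP{\phi, Tf(x)} .
\]
The first equation says that $\F\HH$ is a $^*$-representation. If $T$
has an adjoint $T^*$, which is again an intertwiner, the second says
that $\F(T^*)$ is an adjoint of $\F T$. If $T$ is isometric, the second
with $\phi = T\psi$ says that $\F T$ is isometric. If $T$ is unitary,
then $\F T$ is isometric with inverse $\F(T^{-1})$.
\end{proof}

Let us check that this is the functor of \cite{BW01}. There one equips
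$\X \otimes_\A \HH$ with the form
$\SP{x \otimes \psi, y \otimes \phi} = \SP{\psi, \SPA{x,y}\phi}$ and
defines $\Rf_\X\HH$ as the quotient by the vectors orthogonal to the
whole space. An element $b$ acts through $b \otimes \id$, and $\Rf_\X T$
is induced by $\id \otimes T$.

\begin{proposition}
\label{TensorProp}
This prescription defines a functor
$\Rf_\X \colon \rep(\A) \to \rep(\B)$, and
$[x \otimes \psi] \mapsto k_x\psi$ is a natural unitary intertwiner
$\Rf_\X\HH \to \F\HH$.
\end{proposition}
\begin{proof}
By (\ref{Balanced}), $x \otimes \psi \mapsto k_x\psi$ defines a linear
surjection $q \colon \X \otimes_\A \HH \to \F\HH$. By (\ref{Repro}), the
form on $\X \otimes_\A \HH$ is the pull-back of the product of $\F\HH$.
As $\F\HH$ is a pre-Hilbert space, the vectors orthogonal to the whole
space are exactly those in $\ker q$. By (\ref{OnKernels}), $q$ carries
$b \otimes \id$ to $b$ and $\id \otimes T$ to $\F T$. Hence $q$
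identifies the quotient, with all its structure, with $\F\HH$.
\end{proof}

%
%

\section{Equivalence bimodules and the equivalence of categories}
\label{EquivSec}

The conjugate $\Xc = \{\cc x \mid x \in \X\}$ is the
$(\A$-$\B)$-bimodule with the addition of $\X$ and
\[
    z\,\cc x = \cc{\cc z\, x}, \qquad
    a\,\cc x = \cc{x a^*}, \qquad
    \cc x\, b = \cc{b^* x}
    \qquad (z \in \C,\ a \in \A,\ b \in \B).
\]
A map $\BSP{\cdot,\cdot} \colon \X \times \X \to \B$ will also be read
as a map on $\Xc \times \Xc$, by $\SPB{\cc x, \cc y} := \BSP{x,y}$.

\begin{definition}[{\cite[Def.~5.1]{BW01}}]
\label{EquivDef}
The bimodule $\X$, together with $\SPA{\cdot,\cdot}$ and
$\BSP{\cdot,\cdot}$, is an equivalence bimodule if both
$(\X, \SPA{\cdot,\cdot})$ and $(\Xc, \SPB{\cdot,\cdot})$ satisfy
\axiom{X1}--\axiom{X6} and \axiom{P}, and if
\begin{description}
\item[E3)] $\BSP{x,y}\,z = x\,\SPA{y,z}$ for all $x,y,z \in \X$.
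\end{description}
\end{definition}
In \cite{BW01} the conditions on $\Xc$ are called
\axiom{Y1}--\axiom{Y6} and \axiom{Q}, and $\X$ is called
\emph{non-degenerate} if the elements $bx$ span $\X$ and so do the
elements $xa$. We do not assume this.

The definition is symmetric: with $\ASP{\cc x, \cc y} := \SPA{x,y}$ the
bimodule $\Xc$ is an equivalence bimodule whose conjugate is $\X$, since
\[
    \ASP{\cc x, \cc y}\,\cc z
    = \cc{z\,\SPA{y,x}}
    = \cc{\BSP{z,y}\,x}
    = \cc x\,\SPB{\cc y, \cc z}.
\]
From now on $\X$ is an equivalence bimodule, and
$\G \colon \rep(\B) \to \rep(\A)$ is the functor which
Section~\ref{IndSec} attaches to $\Xc$.

\begin{lemma}
\label{KeyLem}
Let $\HH \in \Rep(\A)$. For $f \in \F\HH$ and $x,y \in \X$ one has
\begin{equation}
\label{Key}
    \BSP{y,x}\,f = k_y\bigl(f(x)\bigr).
\end{equation}
The vectors $f(x)$ span $\HH$, and $\F\HH \in \Rep(\B)$.
\end{lemma}
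\begin{proof}
It suffices to check (\ref{Key}) for $f = k_z\psi$. By
(\ref{OnKernels}), \axiom{E3} and (\ref{Balanced}),
\[
    \BSP{y,x}\,(k_z\psi)
    = k_{y\SPA{x,z}}\psi
    = k_y\bigl(\SPA{x,z}\psi\bigr)
    = k_y\bigl(f(x)\bigr).
\]
The vectors $(k_z\psi)(x) = \SPA{x,z}\psi$ span $\HH$ by \axiom{X6} and
the strong non-degeneracy of $\HH$. Therefore the right sides of
(\ref{Key}) span $\F\HH$, and the left sides show that $\F\HH$ is
strongly non-degenerate.
\end{proof}

The elements of $\G\F\HH$ are functions $\Xc \to \F\HH$. Every
$\psi \in \HH$ gives such a function in an evident way, namely
\begin{equation}
\label{EtaDef}
    (\eta\psi)(\cc y) := k_y\psi ,
\end{equation}
and $\eta\psi$ depends linearly on $\psi$.

\begin{lemma}
\label{EtaLem}
For $\HH \in \Rep(\A)$, the map $\eta$ is a unitary intertwiner from
$\HH$ onto $\G\F\HH$, natural in $\HH$.
\end{lemma}
\begin{proof}
By definition, $\G\F\HH$ is spanned by the functions
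$k_{\cc x}f \colon \cc y \mapsto \BSP{y,x}f$ with $x \in \X$ and
$f \in \F\HH$. Equation (\ref{Key}) says precisely that
\begin{equation}
\label{EtaOnValues}
    k_{\cc x}f = \eta\bigl(f(x)\bigr).
\end{equation}
Since the $f(x)$ span $\HH$, it follows that $\eta(\HH) = \G\F\HH$. The
reproducing property, first for $\Xc$ and then for $\X$, gives
\[
    \SP{\eta(f(x)), \eta\psi}
    = \SP{k_{\cc x}f, \eta\psi}
    = \SP{f, k_x\psi}
    = \SP{f(x), \psi}.
\]
So $\eta$ is isometric, and hence unitary. For $a \in \A$ and an
intertwiner $T$ we have, using $a^*\cc y = \cc{ya}$,
\[
    \bigl(a\,(\eta\psi)\bigr)(\cc y) = k_{ya}\psi = k_y(a\psi),
    \qquad
    \bigl((\G\F T)(\eta\psi)\bigr)(\cc y)
    = (\F T)(k_y\psi) = k_y(T\psi).
\]
Thus $a\,(\eta\psi) = \eta(a\psi)$ and
$(\G\F T) \circ \eta = \eta \circ T$.
\end{proof}

We have arrived at the main result. For non-degenerate $\X$ it is
\cite[Thm.~5.10]{BW01}.

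\begin{theorem}
\label{MainTheo}
Let $\A$ and $\B$ be $^*$-algebras over $\C$, and let $\X$ be any
$(\B$-$\A)$-equivalence bimodule. Then Rieffel induction restricts to
functors
\[
    \Rf_\X \colon \Rep(\A) \to \Rep(\B),
    \qquad
    \Rf_{\Xc} \colon \Rep(\B) \to \Rep(\A),
\]
and both composites are naturally unitarily isomorphic to the identity.
In particular, $\Rep(\A)$ and $\Rep(\B)$ are equivalent categories.
\end{theorem}
\begin{proof}
For $\F$ and $\G$ this is Lemmas~\ref{KeyLem} and~\ref{EtaLem}, applied
to $\X$ and to $\Xc$. By Proposition~\ref{TensorProp}, $\Rf_\X$ and
$\Rf_{\Xc}$ are naturally unitarily isomorphic to $\F$ and $\G$.
\end{proof}

%
%

\section{Conclusion and further remarks}
\label{ConclSec}

First, the isomorphism we obtain is the usual one. By
(\ref{EtaOnValues}) we have
$k_{\cc x}(k_y\psi) = \eta(\SPA{x,y}\psi)$, so $\eta^{-1}$ corresponds
to the map $[\cc x \otimes [y \otimes \psi]] \mapsto \SPA{x,y}\psi$ of
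\cite[Lem.~5.7]{BW01}. That map is prescribed on representatives, and
its existence needs an argument. The map $\eta$ goes in the opposite
direction and needs none. In the whole proof that $\F$ and $\G$ are
inverse to each other, independence of a choice is checked just once, in
the first display of the proof of Lemma~\ref{SpaceLem}. No operator on a
degenerate inner product space occurs, and neither do the associativity
and unit isomorphisms for tensor products.

Second, the argument is no longer in the more general setting of
\cite{BW05}. Let $\D$ be a third $^*$-algebra. Replace pre-Hilbert
spaces by right $\D$-modules with a non-degenerate $\D$-valued inner
product, and require all operators to be $\D$-linear. Then $\D$ acts
pointwise on $\F\HH$, and the product of Lemma~\ref{SpaceLem} is
$\D$-valued. It is non-degenerate directly by (\ref{Repro}). The
remaining steps use the definiteness of the products only through their
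non-degeneracy. Hence Theorem~\ref{MainTheo} holds for such modules with
the same proof, and Lemma~\ref{NullLem}, \axiom{P} and \axiom{Q} are not
needed. To restrict this version to completely positive inner products,
that is, those whose Gram matrices are all positive, one adds the fact
that the internal tensor product of two completely positive inner
products is completely positive \cite[Thm.~4.7]{BW05}.

Finally, \axiom{P} and \axiom{Q} are hypotheses here exactly as they are
in \cite{BW01}, and they enter only through Lemma~\ref{SpaceLem}. The
question raised in \cite[Sect.~10]{BW01}, of when the positivity
conditions follow from the other axioms, is not addressed by our
argument.

%
%

\end{document}
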